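\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\gt}{g_4^\mathrm{top}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\alt}{\mathrm{alt}}
\newcommand{\dalt}{\mathrm{dalt}}
\newcommand{\thF}{\mathrm{th}_\mathrm{HFK}}
\newcommand{\thK}{\mathrm{th}_\mathrm{Kh}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title[Genus defect and twist number]{On the genus defect and the twist number of positive braid knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the difference between the smooth and the topological $4$-genus of every prime positive braid knot up to universal constants: it is comparable to the twist number. We show that the same is true of the Turaev genus, the alternation number and the thickness of knot Floer and Khovanov homology. In particular, each of these invariants gives a linear upper bound for the hyperbolic volume.
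\end{abstract}
\maketitle

\section{Introduction}

Positive braid knots typically bound locally flat surfaces in the $4$-ball of smaller genus than any smooth one. Their smooth $4$-genus equals the Seifert genus~$g$, by work of Kronheimer and Mrowka~\cite{KM} and Rudolph~\cite{Ru}. The gap between the two categories is therefore the \emph{genus defect}~$g-\gt$, where $\gt$ is the topological $4$-genus. It satisfies
$$0\le g(K)-\gt(K)\le g(K)-\frac{|\sigma(K)|}{2},$$
where $\sigma$ is the signature~\cite{KT,Po}.

Liechti proved that a prime positive braid knot has genus defect at least $\lfloor b/16\rfloor$, where $b$ is its positive braid index, the least number of strands of a positive braid representing it~\cite{Li}. No upper bound in terms of $b$ exists, since the defect is already unbounded on three strands.

In this article, we identify the feature of a positive braid that the genus defect measures. It is the number of twist regions (Theorem~\ref{defect_thm}). The same number controls how far the knot is from being alternating (Theorem~\ref{alternating_thm}), and there is a version for links (Theorem~\ref{link_thm}).

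\subsection{The genus defect}
A \emph{twist region} of a link diagram is a disc in which the diagram is a two-strand braid $\sigma_1^k$ with $k\neq0$, orientations being ignored. The \emph{twist number}~$\tw(L)$ of a link $L$ is the least number of disjoint twist regions containing all the crossings, the minimum being taken over all diagrams of~$L$.

For a positive braid word $\beta$, let $t(\beta)$ be the least number of syllables $\sigma_i^k$ in a word obtained from $\beta$ by cyclic permutations and by commuting distant generators. The closure $\widehat\beta$ satisfies $\tw(\widehat\beta)\le t(\beta)$. We call $\beta$ \emph{minimal} if it realises the positive braid index of~$\widehat\beta$. Prime links are understood to be nontrivial and non-split.

\begin{thm}
\label{defect_thm}
Let $K$ be a prime knot which is the closure of a minimal positive braid word~$\beta$. Then
$$\frac{t(\beta)-132}{186}\ \le\ g(K)-\gt(K)\ \le\ \frac{\tw(K)}{2}\ \le\ \frac{t(\beta)}{2}.$$
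\end{thm}

Besides Liechti's theorem, the closest earlier result is due to Baader. He showed that the signature defect is comparable to the twist number and to the volume for sufficiently complicated positive braids, whose exponents are in particular all at least three~\cite{Ba2}. On three strands, two-sided bounds for the genus defect were given by Baader, Lewark, Misev and Tru\"ol~\cite{BLMT}.

From~\cite{Li}, we use a lemma that removes a strand from a positive braid. It implies that any three adjacent strands of a minimal word carry a full twist, and so contribute a copy of the root lattice $D_4$ to the Seifert form. Two such copies cannot be joined inside a definite form. This observation replaces the search for particular surface minors in~\cite{Li}, and it applies to links as well.

\subsection{Distance from alternating knots}
The \emph{alternation number} $\alt(K)$ is the least number of crossing changes turning $K$ into an alternating knot. The \emph{dealternating number} $\dalt(K)$ is the least number of crossing changes turning some diagram of $K$ into an alternating diagram. We write $g_T$ for the Turaev genus, and $\tau$ and $\upsilon=\Upsilon(1)$ for the concordance invariants from knot Floer homology~\cite{OSS}. Positive braid knots have $\tau=g$, see~\cite{Liv1}.

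The \emph{thickness} of a knot homology is the difference between its largest and its smallest diagonal grading, normalised so that adjacent diagonals differ by one. Let $\thF$ be the thickness of $\widehat{\mathrm{HFK}}$ over $\F_2$, and let $\thK$ be the thickness of reduced Khovanov homology over~$\Q$.

\begin{thm}
\label{alternating_thm}
Let $K$ be a prime knot which is the closure of a minimal positive braid word $\beta$ on at least three strands. Then each of the numbers
$$\tau(K)+\upsilon(K),\quad \thF(K),\quad g_T(K),\quad \alt(K),\quad \dalt(K),\quad \tw(K)/2$$
lies between $t(\beta)/30$ and $t(\beta)/2$. Furthermore,
$$t(\beta)/30-1\le\thK(K)\le t(\beta)/2.$$
\end{thm}

Thus every minimal positive braid diagram realises the twist number up to a factor of~$15$. Together, the two theorems show that the gap between the smooth and the topological $4$-genus can be read off, up to universal constants, from either knot homology. For positive $3$-braid knots, Tru\"ol proved the exact equalities $\tau+\upsilon=g_T=\alt=\dalt$~\cite{Tr}. Upper bounds for the Khovanov width and the dealternating number of positive braids were studied by Baader, Feller, Lewark and Zentner~\cite{BFLZ}.

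\subsection{Links and volume}
For a link, $g$ and $\gt$ are defined using connected surfaces, and $b_1$ denotes the first Betti number of a Seifert surface of genus~$g$. There are prime positive braid links of arbitrarily large positive braid index without genus defect~\cite[Remark~15]{Li}. Our third result shows that a large number of components is the only way for this to happen.

\begin{thm}
\label{link_thm}
Let $L$ be a prime link with $\ell$ components which is the closure of a minimal positive braid word~$\beta$. Then
\begin{align*}
\frac{t(\beta)-132}{186}\ &\le\ g(L)-\gt(L)+\ell-1\ \le\ \frac{3}{2}\,t(\beta),\\
\frac{t(\beta)-36}{81}\ &\le\ b_1(L)-|\sigma(L)|\ \le\ 2\,t(\beta).
\end{align*}
\end{thm}

The second line extends Baader's comparison to all prime positive braid links. Let $v_3$ be the volume of the regular ideal tetrahedron.

\begin{cor}
\label{volume_cor}
A hyperbolic positive braid knot $K$ satisfies
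\begin{align*}
\mathrm{vol}(K)&\le 1860\,v_3\,\big(g(K)-\gt(K)+1\big),\\
\mathrm{vol}(K)&\le 300\,v_3\,\big(\tau(K)+\upsilon(K)\big).
\end{align*}
Moreover, for each $c\ge0$, the number of prime positive braid knots of genus at most $n$ and genus defect at most $c$ is bounded by a polynomial in~$n$.
\end{cor}

\begin{remark}
Theorem~\ref{defect_thm} fails for composite knots: the connected sum of $n$ copies of $T(3,4)$ has no genus defect, while $\tw/2\ge\tau+\upsilon=n$. It also fails for prime positive knots. The positive alternating pretzel knots $P(3,\dots,3)$ have $|\sigma|=2g$, while their volume, and so their twist number, is unbounded~\cite{La}. Torus knots show that the genus defect gives no lower bound for the simplicial volume.
\end{remark}

\begin{remark}
Our results stop short of an exact formula for the genus defect, and we make no attempt to optimise the constants. The exact value is not always given by the maximal Levine--Tristram signature, even on three strands, by recent examples of Yanagida~\cite{Ya}.
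\end{remark}

\noindent
\textbf{Organisation.}
Section~\ref{background} recalls the Seifert form of a positive braid and locates the full twists in a minimal word. In Section~\ref{lattice_section}, we use them to construct Alexander-trivial subgroups. Theorems~\ref{defect_thm} and~\ref{link_thm} are proved in Section~\ref{growth_section}, and Theorem~\ref{alternating_thm} and Corollary~\ref{volume_cor} in Section~\ref{homology_section}.

\section{Positive braids and twist regions}
\label{background}

Let $\beta$ be a positive word in the generators $\sigma_1,\dots,\sigma_{b-1}$ in which every generator occurs. Its \emph{canonical Seifert surface} $\Sigma(\beta)$ consists of $b$ stacked horizontal discs and one half-twisted band for each letter. It is a fibre surface for $\widehat\beta$~\cite{St}. In particular, it has minimal genus and depends only on $\widehat\beta$, up to isotopy.

A \emph{subword} is obtained by deleting letters, and gives a subsurface of~$\Sigma(\beta)$. For a set $I$ of indices, $\beta_I$ is the subword consisting of all the letters $\sigma_i$ with $i\in I$.

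\subsection{The Seifert form}
Two consecutive occurrences of $\sigma_i$ determine a curve on $\Sigma(\beta)$, called a \emph{brick} in \emph{column}~$i$. The bricks form a basis of $H=H_1(\Sigma(\beta);\Z)$. Two distinct bricks \emph{link} if they share a letter, or if they lie in adjacent columns and their four letters alternate. The \emph{linking pattern} is the graph with a vertex for each brick and an edge for each linking pair.

The Seifert form $V$ has the following standard description, compare~\cite{Ba1}. Every brick $u$ has $V(u,u)=-1$. If two bricks $u$ and $y$ link, one of $V(u,y)$ and $V(y,u)$ is zero and the other is $\pm1$. For all other pairs of distinct bricks, both are zero.

We equip $H$ with the even symmetric form
$$x\cdot y=-V(x,y)-V(y,x).$$
Its signature is $\pm\sigma(\widehat\beta)$, and the bricks are \emph{roots}, that is, vectors of square two. Let $\eta$ be its nullity. Modulo two, the form agrees with the intersection form of~$\Sigma(\beta)$, so
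\begin{equation}
\label{nullity}
\eta\le\ell-1,
\end{equation}
where $\ell$ is the number of components of $\widehat\beta$. We write $H_I$ for the span of the bricks in the columns $i\in I$. If all elements of $I$ have distance at least two from all elements of $J$, then $V$ vanishes on $H_I\times H_J$ and on $H_J\times H_I$.

We need two facts about the topological $4$-genus. The first is the signature bound $|\sigma|\le2\gt+\ell-1$, see~\cite{KT,Po}, which we write as
\begin{equation}
\label{signaturebound}
2\,(g-\gt)\le b_1-|\sigma|.
\end{equation}
For the second, call a subgroup of $H$ \emph{Alexander-trivial} if a matrix $M$ of the restriction of $V$ to it satisfies $\det(sM-M^{\top})=\pm s^k$ for some~$k$. The following consequence of Freedman's disc theorem~\cite{Fr} can be found in~\cite{BFLL,FL}.

\begin{lem}
\label{freedman}
If $H$ has an Alexander-trivial subgroup of rank $2k$, then the link $\widehat\beta$ satisfies $g-\gt\ge k$.
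\end{lem}

\subsection{Full twists in minimal words}
Suppose $b\ge3$. For $1\le i\le b-2$, let $2a_i$ be the number of syllables of $\beta_{\{i,i+1\}}$, read as a cyclic word. Then
\begin{equation}
\label{syllables}
t(\beta)\le2\sum_{i=1}^{b-2}a_i.
\end{equation}
Indeed, two cyclically consecutive syllables in $\sigma_i$ can be merged by commutations unless the gap between them contains $\sigma_{i-1}$ or $\sigma_{i+1}$. There are $a_{i-1}$ gaps of the first kind and $a_i$ of the second, where $a_0=a_{b-1}=0$.

By a \emph{full twist} in columns $i$ and $i+1$, we mean a subword of $\beta_{\{i,i+1\}}$ representing the braid
$$(\sigma_i\sigma_{i+1})^3=(\sigma_i^2\sigma_{i+1})^2=(\sigma_i\sigma_{i+1}^2)^2.$$
This braid commutes with $\sigma_i$ and $\sigma_{i+1}$, so cyclic permutations of these words represent it too.

\begin{lem}
\label{fulltwist}
Let $\beta$ be a minimal word on $b\ge3$ strands with prime closure, and let $1\le i\le b-2$. Then $a_i\ge2$, and there is a full twist in columns $i$ and $i+1$.
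\end{lem}

\begin{proof}
Every generator occurs at least twice, since a generator occurring once can be removed together with one strand. If $a_i=1$, then $\beta$ is conjugate to $\beta_{\{1,\dots,i\}}\beta_{\{i+1,\dots,b-1\}}$. Its closure is a connected sum of two links whose fibre surfaces are not discs, contradicting primeness.

If $a_i\ge3$, the cyclic word $\beta_{\{i,i+1\}}$ contains $(\sigma_i\sigma_{i+1})^3$. If $a_i=2$, it equals $\sigma_i^p\sigma_{i+1}^q\sigma_i^r\sigma_{i+1}^s$, and contains a full twist as soon as $p,r\ge2$ or $q,s\ge2$. In the remaining case, both generators have a syllable of length one. After a cyclic permutation of $\beta$, the word $\beta_{\{i,i+1\}}$ is then
$$\sigma_i^k\sigma_{i+1}\sigma_i\sigma_{i+1}^l\qquad\text{or}\qquad\sigma_{i+1}^l\sigma_i\sigma_{i+1}\sigma_i^k,$$
and its linking pattern is a path. By~\cite[Lemma~6]{Li}, a prime positive braid in which the linking pattern of two adjacent columns is a path is not minimal.
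\end{proof}

We record two consequences for such a word. Firstly, since $a_i\ge2$, some brick in column $i$ links some brick in column $i+1$. So the linking pattern of any interval of columns is connected.

Secondly, the canonical Seifert surface of a full twist is the fibre surface of the torus link $T(3,3)$. The linking pattern of $(\sigma_1^2\sigma_2)^2$ is the Dynkin diagram~$D_4$, so this surface carries the root lattice~$D_4$. Inclusion of subsurfaces preserves the Seifert form, and $D_4$ is definite. Hence $H_{\{i,i+1\}}$ \emph{contains a sublattice isometric to}~$D_4$.

\subsection{Twist regions and alternating diagrams}
Our upper bounds rest on a local modification due to Abe and Kishimoto~\cite[Lemma~2.2]{AK}, see also~\cite[Section~2]{BFLZ}. We recall the argument, since we apply it to arbitrary diagrams.

\begin{lem}
\label{dealternating}
Every knot $K$ satisfies $\dalt(K)\le\tw(K)/2$.
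\end{lem}

\begin{proof}
Take a diagram with $\tw(K)$ twist regions. A checkerboard colouring assigns a sign to each crossing, and the diagram is alternating if all the signs agree. The sign is constant on each twist region, and we choose the colouring so that at most half of the regions are negative. A negative region with $k\ge2$ crossings is the rational tangle with fraction
$$-k=\cfrac{1}{-1+\cfrac{1}{1+\cfrac{1}{k-1}}}\ .$$
By Conway's classification of rational tangles, we may replace it by the standard diagram of this continued fraction, which has just one negative crossing. Afterwards, at most $\tw(K)/2$ negative crossings remain.
\end{proof}

\section{Root lattices and Alexander-trivial subgroups}
\label{lattice_section}

Throughout this section, $\beta$ is a minimal word on $b\ge3$ strands with prime closure~$L$. Our goal is to bound $b$ in terms of the genus defect and the nullity. Root lattices were applied to definite links by Boileau, Boyer and Gordon~\cite{BBG}, following Baader's classification of definite positive braids~\cite{Ba1}. We need the following local statement.

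\begin{lem}
\label{fivecolumns}
If $I$ consists of five consecutive columns, then $H_I$ is not positive definite.
\end{lem}

\begin{proof}
Number the columns of $I$ from $1$ to $5$. As a group,
\begin{equation}
\label{decomposition}
H_I=H_{\{1,2\}}\oplus H_{\{3\}}\oplus H_{\{4,5\}}.
\end{equation}
The outer summands contain $D_4$ and the middle one is nonzero, so $H_I$ has rank $n\ge9$. Suppose it is positive definite. It is generated by roots and its linking pattern is connected, so it is an irreducible root lattice. By the classification of root lattices~\cite[Chapter~4]{CS}, we may identify it with
$$A_n=\Big\{v\in\Z^{n+1}:\sum v_k=0\Big\}\quad\text{or}\quad D_n=\Big\{v\in\Z^{n}:\sum v_k\text{ is even}\Big\}.$$
In both cases, every root has the form $\pm e_j\pm e_k$ with $j\neq k$.

We claim that any sublattice isometric to $D_4$ contains a vector~$2e_j$. It contains a root $r$ and three pairwise orthogonal roots having product $\pm1$ with~$r$. The support of each of the three meets the support of $r$ in exactly one index. Two of them therefore share an index~$j$. Being orthogonal, these two have the same support, and their sum or their difference is $\pm2e_j$. This proves the claim.

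The claim excludes $A_n$. In $D_n$, it yields $2e_j\in H_{\{1,2\}}$ and $2e_k\in H_{\{4,5\}}$. The vector $e_j+e_k$ belongs to $D_n=H_I$. Its component $u$ in the first summand of~\eqref{decomposition} satisfies $2u=2e_j$. Hence $e_j\in D_n$, a contradiction.
\end{proof}

The next lemma corrects the square of a vector by Lagrange's four-square theorem, a device used in a similar way by Baader and Lewark~\cite{BL}.

\begin{lem}
\label{thirteencolumns}
If $I$ consists of thirteen consecutive columns, then $H_I$ contains either a nonzero vector orthogonal to all of $H$, or an Alexander-trivial subgroup of rank two.
\end{lem}

\begin{proof}
Number the columns of $I$ from $1$ to $13$.

\emph{Case 1: $H_{\{1,\dots,7\}}$ is positive semidefinite.}
By Lemma~\ref{fivecolumns}, there is a nonzero $x\in H_{\{2,\dots,6\}}$ with $x\cdot x=0$. By semidefiniteness, $x$ is orthogonal to $H_{\{1,\dots,7\}}$. All other columns of $\beta$ have distance at least two from $\{2,\dots,6\}$, so $x$ is orthogonal to~$H$.

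\emph{Case 2: there is a vector $z\in H_{\{1,\dots,7\}}$ with $z\cdot z=-2N$, where $N\ge1$.}
The number $2N-2$ is a sum of four squares, and a vector of even square in $\Z^4$ belongs to $D_4$. So there is a vector $w\in H_{\{9,10\}}$ with $w\cdot w=2N-2$. Choose linking bricks $u$ in column~$12$ and $y$ in column~$13$, and put
$$x=z+w+u.$$
The three summands are pairwise orthogonal, so $x\cdot x=0$, that is, $V(x,x)=0$. Moreover, $V(x,y)=V(u,y)$ and $V(y,x)=V(y,u)$. The matrix $M$ of $V$ on the span of $x$ and $y$ is therefore
$$\begin{pmatrix}0&\pm1\\0&-1\end{pmatrix}$$
or its transpose. In either case, $\det(sM-M^\top)=s$.
\end{proof}

\begin{lem}
\label{strands}
We have
$$g(L)-\gt(L)+\eta\ge\Big\lfloor\frac{b}{14}\Big\rfloor\qquad\text{and}\qquad b_1(L)-|\sigma(L)|\ge\Big\lfloor\frac{b}{6}\Big\rfloor.$$
\end{lem}

\begin{proof}
Apply Lemma~\ref{thirteencolumns} to the intervals $\{14j+1,\dots,14j+13\}$, where $0\le j<\lfloor b/14\rfloor$. Nonzero vectors from different intervals are linearly independent, so the first alternative occurs at most $\eta$ times. The Seifert form vanishes between different intervals, so the subgroups from the remaining intervals have an Alexander-trivial direct sum. Lemma~\ref{freedman} gives the first inequality.

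For the second, let $k=\lfloor b/6\rfloor$, and let $p$ and $n$ be the positive and the negative index of~$H$. The intervals $\{6j+1,\dots,6j+5\}$ with $0\le j<k$ give pairwise orthogonal sublattices. Each contains a root and, by Lemma~\ref{fivecolumns}, a nonzero vector of nonpositive square. Thus $p\ge k$ and $n+\eta\ge k$, and
$$b_1(L)-|\sigma(L)|=\eta+2\min(p,n)\ge k.$$
\end{proof}

\section{Linear growth in the twist number}
\label{growth_section}

Lemma~\ref{strands} deals with braids that have many strands. It remains to account for many twist regions on few strands.

\begin{prop}
\label{keyprop}
Let $\beta$ be a positive word on $b\ge3$ strands in which every generator occurs, and let $L=\widehat\beta$. Then
$$t(\beta)\le18\,\big(g(L)-\gt(L)\big)+12\,(b-2).$$
\end{prop}

\begin{proof}[Proof of Theorem~\ref{link_thm}]
If $b=2$, then $t(\beta)=1$, $|\sigma|=b_1$ and $\ell\le2$, so the statement holds. Let $b\ge3$, and write $d=g-\gt$ and $D=b_1-|\sigma|$. By Lemma~\ref{strands} and~\eqref{nullity}, we have $b\le14(d+\ell-1)+13$ and $b\le6D+5$. By~\eqref{signaturebound}, we have $2d\le D$. Proposition~\ref{keyprop} now gives
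\begin{align*}
t(\beta)&\le18d+168(d+\ell-1)+132\le186(d+\ell-1)+132,\\
t(\beta)&\le9D+72D+36=81D+36.
\end{align*}

For the upper bounds, write $\beta$ with $t(\beta)$ syllables. The bricks whose two letters belong to the same syllable span an orthogonal sum of root lattices of type~$A$. This is a positive definite sublattice of rank at least $b_1-t(\beta)$. Hence $D\le2t(\beta)$ and $d\le t(\beta)$. Finally, every generator has at least two syllables by Lemma~\ref{fulltwist}, so $\ell-1\le b-1\le t(\beta)/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{defect_thm}]
The first inequality is the case $\ell=1$ of Theorem~\ref{link_thm}. For the second, we use Rasmussen's invariant $s$, which equals $2g$ on positive knots and $-\sigma$ on alternating knots~\cite{Ra2}. Abe showed that $|s+\sigma|/2\le\alt$ for every knot~\cite{Abe}. Together with~\eqref{signaturebound} and Lemma~\ref{dealternating}, we obtain
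$$g(K)-\gt(K)\le g(K)-\frac{|\sigma(K)|}{2}\le\alt(K)\le\dalt(K)\le\frac{\tw(K)}{2}.$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{keyprop}]
As in~\cite{Ba2}, we cut the braid into $3$-braids. Baader, Banfield and Lewark proved that $\gt(T(3,n))=\lceil2n/3\rceil$ for all $n\ge4$ not divisible by three~\cite{BBL}. The genus defect of this knot is thus $\lfloor n/3\rfloor-1$.

Fix a residue class modulo three, and consider the indices $i$ in this class with $a_i\ge7$. Let $n_i=a_i-1$ if $a_i$ is divisible by three, and $n_i=a_i$ otherwise. The word $\beta_{\{i,i+1\}}$ contains a cyclic permutation of $(\sigma_i\sigma_{i+1})^{n_i}$ as a subword. This gives a copy $\Sigma_i$ of the fibre surface of $T(3,n_i)$, which we shrink into the interior of~$\Sigma(\beta)$. Its boundary is a knot of genus defect
$$\lfloor n_i/3\rfloor-1\ge(a_i-6)/3.$$

The surface $\Sigma_i$ only uses the discs $i$, $i+1$ and $i+2$ and the bands between them, so the surfaces $\Sigma_i$ lie in disjoint balls. We can therefore replace them by disjoint locally flat surfaces of minimal genus in the $4$-ball, and push the interior of the resulting surface off the $3$-sphere. This surface is connected, and its boundary is~$L$. It follows that
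$$g(L)-\gt(L)\ge\sum_i\frac{a_i-6}{3},$$
where we may let $i$ run through the whole residue class, since the added terms are not positive. Summing over the three classes yields
$$\sum_{i=1}^{b-2}a_i\le9\,\big(g(L)-\gt(L)\big)+6\,(b-2),$$
and we conclude by~\eqref{syllables}.
\end{proof}

\section{Full twists and knot homologies}
\label{homology_section}

In this section, we remove the full twists of Lemma~\ref{fulltwist} by blowing up. This is a standard way of bounding Heegaard Floer invariants, compare Zemke's general inequality for~$\Upsilon$~\cite{Ze}. We work with the invariant $V_0$, because the passage to Khovanov homology requires rational coefficients.

Let $\F$ be $\F_2$ or $\Q$. The complex $\mathrm{CFK}^\infty(K)$ has a model which is freely generated over $\F[U^{\pm1}]$ by a homogeneous basis of $\widehat{\mathrm{HFK}}(K;\F)$~\cite{OS2}. For a basis element $x$ with Maslov grading $M(x)$ and Alexander grading $A(x)$, the element $U^{-i}x$ has grading $M(x)+2i$ and filtration level $(i,j)=(i,i+A(x))$. The diagonal grading is $\delta=A-M$. We call a cycle of grading zero \emph{essential} if it is nonzero in homology. Then
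$$V_0(K)=\min_{\gamma}\ \max_{\gamma}\ \max(i,j)\qquad\text{and}\qquad-\upsilon(K)=\min_{\gamma}\ \max_{\gamma}\ (i+j),$$
where the minimum is over essential cycles $\gamma$, and the maximum is over the terms of~$\gamma$. The second formula is Livingston's~\cite{Liv2}, and we only use it over~$\F_2$.

The invariant $V_0$ is a concordance invariant, and it is subadditive under connected sums by the K\"unneth formula. We use three further facts, in which $d$ denotes the correction term.
\begin{enumerate}
\item[(a)] For large odd $N$, the spin structure $\mathfrak{s}_0$ on $S^3_N(K)$ satisfies $d(S^3_N(K),\mathfrak{s}_0)=(N-1)/4-2V_0(K)$, see~\cite{OS2,Ra1}.
\item[(b)] If a rational homology sphere $Y$ bounds a smooth negative definite spin $4$-manifold $Z$, then $d(Y,\mathfrak{s})\ge b_2(Z)/4$ for the induced spin structure $\mathfrak s$, see~\cite[Theorem~9.6]{OS1}.
\item[(c)] If $K$ has smooth $4$-genus at most $h$, then $V_0(K)\le\lceil h/2\rceil$, see~\cite{Ra1}.
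\end{enumerate}

\begin{lem}
\label{blowup}
Let $K$ and $\beta$ be as in Theorem~\ref{alternating_thm}. There exist an integer $m\ge t(\beta)/30$ and a knot $J$ with $V_0(J)\le m$ over both fields, such that $J$ and $K$ are related by a smooth cobordism of genus $g(K)-3m$.
\end{lem}

\begin{proof}
Put $m_i=\max(1,\lfloor a_i/3\rfloor)$, so that $m_i\ge a_i/5$. By Lemma~\ref{fulltwist} and the definition of $a_i$, the word $\beta_{\{i,i+1\}}$ has a subword representing the $m_i$th power of the full twist. Choose the residue class modulo three for which the sum $m$ of the numbers $m_i$ is largest. By~\eqref{syllables},
$$m\ge\frac{1}{15}\sum_{i=1}^{b-2}a_i\ge\frac{t(\beta)}{30}.$$
The subwords belonging to this class involve disjoint sets of strands. Together they form a subword $\beta'$ of length $6m$ which represents a product of $m$ full twists.

Start with the closure of the trivial braid on $b$ strands, bounding $b$ disjoint discs in the $4$-ball. For each full twist, attach a $(-1)$-framed $2$-handle along a small unknot encircling the three strands involved. We obtain a manifold $W$, which is $\#^m\overline{\mathbb{CP}}{}^2$ with an open ball removed. The discs now bound the link $\widehat{\beta'}$ in $\partial W=S^3$. With suitable orientations, their union has intersection number $3$ with each exceptional sphere.

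The letters of $\beta$ outside $\beta'$ give disjoint bands transforming $\widehat{\beta'}$ into~$K$. The length of $\beta$ is $2g(K)+b-1$, so there are $2(g(K)-3m)+b-1$ such bands. Since $K$ is a knot, we can choose $b-1$ of them which join the $b$ discs into a single disc $\Delta\subset W$. Let $J=\partial\Delta$. The remaining bands form a cobordism of genus $g(K)-3m$ from $J$ to~$K$.

To estimate $V_0(J)$, blow up $k$ points of $\Delta$, where $N=9m+k$ is large and odd. The proper transform is a disc with boundary $J$ in the class $(3,\dots,3,1,\dots,1)$, which is primitive, characteristic and of square~$-N$. Its exterior $Z$ is therefore spin and negative definite, with $b_2(Z)=m+k-1$ and $\partial Z=S^3_N(J)$. By (a) and~(b),
$$\frac{9m+k-1}{4}-2V_0(J)\ge\frac{m+k-1}{4},$$
that is, $V_0(J)\le m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{alternating_thm}]
Let $m$ and $J$ be as in Lemma~\ref{blowup}, and put $g=g(K)$ and $h=g-3m$. Since $\tau(K)=g$, there is a basis element with $M=0$ and $A=g$. So the diagonal grading $g$ occurs in $\widehat{\mathrm{HFK}}(K)$ over both fields.

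We first work over $\F_2$. The formulas above give $-\upsilon(J)\le2V_0(J)\le2m$. A cobordism of genus $h$ changes $\upsilon$ by at most $h$~\cite{OSS}, so $-\upsilon(K)\le2m+h=g-m$. Thus
$$\tau(K)+\upsilon(K)\ge m\ge t(\beta)/30.$$
An element $U^{-i}x$ of grading zero has $i+j=\delta(x)$. Hence the diagonal grading $-\upsilon(K)$ also occurs in $\widehat{\mathrm{HFK}}(K)$, and $\tau(K)+\upsilon(K)\le\thF(K)$. For all knots, we have $\thF\le g_T$ by Lowrance~\cite{Lo}, $g_T\le\dalt$ by Abe and Kishimoto~\cite{AK}, and $\tau+\upsilon\le\alt$ by Feller, Pohlmann and Zentner~\cite{FPZ}. Since $\alt(K)\le\dalt(K)\le\tw(K)/2\le t(\beta)/2$ by Lemma~\ref{dealternating}, the first statement follows.

We now work over $\Q$. The knot $K$ is concordant to $J\#(K\#-J)$, so subadditivity and~(c) give
$$2V_0(K)\le2m+2\lceil h/2\rceil\le g-m+1.$$
A term $U^{-i}x$ of an essential cycle realising $V_0(K)$ satisfies $\delta(x)=i+j\le2V_0(K)$. Therefore $\widehat{\mathrm{HFK}}(K;\Q)$ has thickness at least $m-1$. Dowlin constructed a spectral sequence over $\Q$ from the reduced Khovanov homology of a knot to the knot Floer homology of its mirror image, respecting the relative diagonal grading~\cite{Do}. It follows that $\thK(K)\ge m-1$. Finally, $\thK\le g_T$ holds for all knots~\cite{CKS}.
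\end{proof}

\begin{proof}[Proof of Corollary~\ref{volume_cor}]
A hyperbolic positive braid knot is prime and has positive braid index at least three. Its volume is at most $10v_3\,t(\beta)$ by the estimate of Lackenby, Agol and Thurston~\cite{La}, which holds for arbitrary diagrams. Theorems~\ref{defect_thm} and~\ref{alternating_thm} give the two volume bounds.

By Theorem~\ref{defect_thm}, a prime positive braid knot of genus defect at most $c$ is the closure of a word $\sigma_{i_1}^{k_1}\cdots\sigma_{i_t}^{k_t}$ with $t\le186c+132$, on at most $t+1$ strands. There are finitely many possible sequences $(i_1,\dots,i_t)$. If the genus is at most $n$, then $k_1+\dots+k_t\le2n+t$, which leaves at most $(2n+t)^t$ choices of exponents for each sequence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abe} T.~Abe: \emph{An estimation of the alternation number of a torus knot}, J. Knot Theory Ramifications~18 (2009).

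\bibitem{AK} T.~Abe, K.~Kishimoto: \emph{The dealternating number and the alternation number of a closed 3-braid}, J. Knot Theory Ramifications~19 (2010).

\bibitem{Ba1} S.~Baader: \emph{Positive braids of maximal signature}, Enseign. Math.~59 (2013).

\bibitem{Ba2} S.~Baader: \emph{The volume of positive braid links}, arXiv:1311.6614.

\bibitem{BBL} S.~Baader, I.~Banfield, L.~Lewark: \emph{Untwisting 3-strand torus knots}, Bull. Lond. Math. Soc.~52 (2020).

\bibitem{BFLL} S.~Baader, P.~Feller, L.~Lewark, L.~Liechti: \emph{On the topological 4-genus of torus knots}, Trans. Amer. Math. Soc.~370 (2018).

\bibitem{BFLZ} S.~Baader, P.~Feller, L.~Lewark, R.~Zentner: \emph{Khovanov width and dealternation number of positive braid links}, Math. Res. Lett.~26 (2019).

\bibitem{BL} S.~Baader, L.~Lewark: \emph{The stable 4-genus of alternating knots}, Asian J. Math.~21 (2017).

\bibitem{BLMT} S.~Baader, L.~Lewark, F.~Misev, P.~Tru\"ol: \emph{3-braid knots with maximal 4-genus}, arXiv:2303.11918.

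\bibitem{BBG} M.~Boileau, S.~Boyer, C.~McA.~Gordon: \emph{On definite strongly quasipositive links and L-space branched covers}, Adv. Math.~357 (2019).

\bibitem{CKS} A.~Champanerkar, I.~Kofman, N.~Stoltzfus: \emph{Graphs on surfaces and Khovanov homology}, Algebr. Geom. Topol.~7 (2007).

\bibitem{CS} J.~H.~Conway, N.~J.~A.~Sloane: \emph{Sphere packings, lattices and groups}, third edition, Springer, 1999.

\bibitem{Do} N.~Dowlin: \emph{A spectral sequence from Khovanov homology to knot Floer homology}, J. Amer. Math. Soc.~37 (2024).

\bibitem{FL} P.~Feller, L.~Lewark: \emph{On classical upper bounds for slice genera}, Selecta Math.~24 (2018).

\bibitem{FPZ} P.~Feller, S.~Pohlmann, R.~Zentner: \emph{Alternation numbers of torus knots with small braid index}, Indiana Univ. Math. J.~67 (2018).

\bibitem{Fr} M.~H.~Freedman: \emph{The topology of four-dimensional manifolds}, J. Differential Geom.~17 (1982).

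\bibitem{KT} L.~H.~Kauffman, L.~R.~Taylor: \emph{Signature of links}, Trans. Amer. Math. Soc.~216 (1976).

\bibitem{KM} P.~B.~Kronheimer, T.~S.~Mrowka: \emph{Gauge theory for embedded surfaces, I}, Topology~32 (1993).

\bibitem{La} M.~Lackenby: \emph{The volume of hyperbolic alternating link complements}, with an appendix by I.~Agol and D.~Thurston, Proc. London Math. Soc.~88 (2004).

\bibitem{Li} L.~Liechti: \emph{On the genus defect of positive braid knots}, Algebr. Geom. Topol.~20 (2020). Numbering as in arXiv:1805.05749.

\bibitem{Liv1} C.~Livingston: \emph{Computations of the Ozsv\'ath--Szab\'o knot concordance invariant}, Geom. Topol.~8 (2004).

\bibitem{Liv2} C.~Livingston: \emph{Notes on the knot concordance invariant Upsilon}, Algebr. Geom. Topol.~17 (2017).

\bibitem{Lo} A.~M.~Lowrance: \emph{On knot Floer width and Turaev genus}, Algebr. Geom. Topol.~8 (2008).

\bibitem{OSS} P.~Ozsv\'ath, A.~Stipsicz, Z.~Szab\'o: \emph{Concordance homomorphisms from knot Floer homology}, Adv. Math.~315 (2017).

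\bibitem{OS1} P.~Ozsv\'ath, Z.~Szab\'o: \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math.~173 (2003).

\bibitem{OS2} P.~Ozsv\'ath, Z.~Szab\'o: \emph{Holomorphic disks and knot invariants}, Adv. Math.~186 (2004).

\bibitem{Po} M.~Powell: \emph{The four-genus of a link, Levine--Tristram signatures and satellites}, J. Knot Theory Ramifications~26 (2017).

\bibitem{Ra1} J.~Rasmussen: \emph{Lens space surgeries and a conjecture of Goda and Teragaito}, Geom. Topol.~8 (2004).

\bibitem{Ra2} J.~Rasmussen: \emph{Khovanov homology and the slice genus}, Invent. Math.~182 (2010).

\bibitem{Ru} L.~Rudolph: \emph{Quasipositivity as an obstruction to sliceness}, Bull. Amer. Math. Soc.~29 (1993).

\bibitem{St} J.~R.~Stallings: \emph{Constructions of fibred knots and links}, Proc. Sympos. Pure Math.~32, Part~2 (1978).

\bibitem{Tr} P.~Tru\"ol: \emph{The upsilon invariant at 1 of 3-braid knots}, Algebr. Geom. Topol.~23 (2023).

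\bibitem{Ya} K.~Yanagida: \emph{Blanchfield pairings from the Burau representation and the topological slice genus of positive 3-braid knots}, arXiv:2612.02280.

\bibitem{Ze} I.~Zemke: \emph{Link cobordisms and absolute gradings on link Floer homology}, Quantum Topol.~10 (2019).

\end{thebibliography}

\end{document}
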